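\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\Ga}{\Gamma}
\newcommand{\mz}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\demo}{\noindent{\bf Proof.}\hskip10pt}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Hamilton cycles in weak metacirculants\\ whose order has no small prime divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak metacirculant is a graph on which some metacyclic group acts
vertex-transitively. In 1982 Alspach and Parsons asked whether the Petersen graph is the only connected metacirculant on at least three vertices without a Hamilton cycle. We prove that there is an absolute constant $c$ such that every nontrivial connected weak metacirculant whose order has no prime divisor less than $c$ is hamiltonian. More generally, this holds for graphs admitting a vertex-transitive group with cyclic derived subgroup. There is no restriction on the valency or on the number of prime divisors. It follows that, for a set of integers $n$ of positive density, all connected Cayley graphs of order $n$ are hamiltonian. The main tool is a theorem which produces a Hamilton cycle in a cyclic cover from Hamilton cycles of the base graph whose voltages need not generate the covering group.
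\end{abstract}

\section{Introduction}

A finite group is {\em metacyclic} if it is an extension of one cyclic group by another. Following \cite{MS}, we call a graph a {\em weak metacirculant} if some metacyclic group of automorphisms is transitive on its vertices. The graph is an {\em $(m,n)$-metacirculant} if this group can be taken to be $\gen{\sigma,\tau}$, where $\sigma$ consists of $m$ cycles of length $n$, the element $\tau$ normalizes $\gen\sigma$, and $\tau^m$ fixes a vertex. Weak metacirculants need not be Cayley graphs. Zhou and Zhou \cite{ZZ} showed that, already for odd prime power orders, those which are Cayley graphs need not be Cayley graphs of metacyclic groups.

Lov\'asz asked in 1969 whether all connected vertex-transitive graphs have Hamilton paths. Only four such graphs on at least three vertices are known to have no Hamilton cycle. The smallest, the Petersen graph, is a metacirculant, and Alspach and Parsons \cite{AP} raised the following question when they introduced this class.

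\medskip
\noindent{\bf Question~A}\, Apart from $K_2$ and the Petersen graph, is every connected metacirculant hamiltonian?
\medskip

Alspach \cite{A1} answered Question~A when $n$ is a prime power. Much of the related work concerns the wider class of groups $G$ whose derived subgroup $G'$ is cyclic. When $|G'|$ is a prime power, Keating and Witte \cite{KW}, extending work of Maru\v si\v c and Durnberger, proved that connected Cayley graphs of $G$ are hamiltonian. Dobson, Gavlas, Morris and Witte \cite{DGMW} extended this to all connected $G$-vertex-transitive graphs other than $K_2$ and the Petersen graph. For Cayley graphs with $G'$ cyclic, the conclusion is also known when $G$ is nilpotent \cite{GM}, and when $|G|$ is odd and $|G'|$ has two prime divisors \cite{Mo}. Recently Maghsoudi, Maru\v si\v c and Miraftab \cite{MMM} settled all vertex-transitive graphs of prime power order.

Our main result allows $G'$ to have any number of prime divisors.

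\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $\Ga$ be a connected graph whose order is greater than $1$ and has no prime divisor less than $c$. If $\Aut(\Ga)$ has a vertex-transitive subgroup with cyclic derived subgroup, then $\Ga$ has a Hamilton cycle.
\end{theorem}

In particular, Question~A has a positive answer once finitely many primes are excluded.

\begin{theorem}\label{meta}
Every connected weak metacirculant whose order is greater than $1$ and has no prime divisor less than $c$ has a Hamilton cycle.
\end{theorem}

Many papers seek integers $n$ such that all connected Cayley graphs of order $n$ are hamiltonian. For square-free $n$, products of four primes were completed only recently \cite{LMM}. As far as we know, the integers previously known to have this property form a set of density zero.

\begin{theorem}\label{density}
If $n>1$ is square-free and has no prime divisor less than $c$, then every connected Cayley graph of order $n$ has a Hamilton cycle. These integers $n$ have positive natural density.
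\end{theorem}

The constant given by our proof is very large, and we do not compute it. We do not settle Question~A for orders with small prime divisors.

The usual approach to these problems is to find a Hamilton cycle in a quotient graph whose voltage generates the covering group. The difficulty is that the quotient may stay fixed while the order of the covering group acquires more and more prime divisors, each of which can rule out some of the cycles. We start instead from a voltage which generates a subgroup of fairly small index. The lift then consists of long cycles, and we join these by exchanging edges along boundedly many successive layers of alternating cycles.

Section~\ref{sec:pre} contains notation and known results. The lifting theorem is proved in Section~\ref{sec:lift}, and Section~\ref{sec:conf} gives two configurations to which it applies. In Sections~\ref{sec:red}--\ref{sec:thin} we construct the required cycles in quotient graphs. The three theorems above are deduced in Section~\ref{sec:proof}.

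\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notation}

Graphs are finite and, except for the multigraphs introduced explicitly, simple. Groups act on the left, and permutations are composed from right to left. We fix integers
$$\kappa,\quad C,\quad c$$
in this order: $\kappa$ is a sufficiently large absolute constant, $C$ is sufficiently large in terms of $\kappa$, and $c$ is sufficiently large in terms of $C$. A positive integer is {\em rough} if it has no prime divisor less than $c$. A random element of $\mz_n$ is {\em spread} if, for every prime $p\mid n$, it lies in each residue class modulo $p$ with probability at most $1/C$.

\begin{lem}\label{unit}
Let $n$ be rough and let $x\in\mz_n^*$ have rough multiplicative order. Then $1+x\in\mz_n^*$, and the sums $1+x+\cdots+x^{l-1}$, $0\le l<c$, are distinct modulo each prime divisor of $n$. In particular, such a sum is spread when $l$ is uniform on $\{0,\ldots,C-1\}$.
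\end{lem}

\demo Modulo a prime $p\mid n$, either $x=1$, or $x$ has odd order at least $c$. Since $p\ge c$, the assertions follow in both cases. \qed

\subsection{Cyclic covers}

Let $M\cong\mz_n$, with $n$ odd, be a semiregular subgroup of $\Aut(\Ga)$. We usually write $M$ additively and denote the image of a vertex $w$ under $\nu\in M$ by $w+\nu$. The multigraph $\Ga/M$ has as its vertices and edges the $M$-orbits of vertices and edges of $\Ga$. Its underlying simple graph is denoted by $\Ga_M$. A closed walk in $\Ga/M$ lifts to a walk from some vertex $w$ to $w+t$, and $t$ is its {\em voltage}. A Hamilton cycle of voltage $t$ lifts to a $2$-factor with $|M:\gen t|$ cycles. Thus it lifts to a Hamilton cycle if $t$ generates $M$; this is the {\em factor group lemma} (see \cite{WG}).

Suppose that a $4$-cycle meets a $2$-factor in exactly two edges, which are opposite. To {\em switch} at the $4$-cycle is to replace these edges by the other two. If the deleted edges lie on different cycles, the switch joins these cycles into one.

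\subsection{Two known results}

\begin{prop}[Chen and Quimpo \cite{CQ}]\label{CQ}
A connected Cayley graph of an abelian group of order at least $3$ is hamiltonian. If it is not bipartite and has valency at least $3$, then any two distinct vertices are the ends of a Hamilton path.
\end{prop}

\begin{prop}[Aharoni and Berger \cite{AB}]\label{AB}
Let a matroid with rank function $r$ and a graph of maximum valency at most $\Delta$ have the same ground set $V$, where $\Delta>0$. If $|V\setminus X|\ge2\Delta\,(r(V)-r(X))$ for every flat $X$, then some base of the matroid is an independent set of the graph.
\end{prop}

Indeed, by \cite[Theorem~4.5]{AB}, a simplicial complex on $V$ contains a base provided that, for every flat $X$, its restriction to $V\setminus X$ has connectivity parameter $\eta\ge r(V)-r(X)$. For the independence complex of a graph, $\eta$ is at least half the total domination number \cite{Me}, and so in our situation it is at least $|V\setminus X|/(2\Delta)$.

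\section{A lifting theorem}\label{sec:lift}

Throughout this section and the next, $M=\mz_n$ is a semiregular subgroup of $\Aut(\Ga)$, where $n>1$ is rough, and $\Ga/M$ has an odd number $m\ge3$ of vertices.

Let $F$ be a directed Hamilton cycle of $\Ga/M$ with voltage $t$. Let $f$ be the permutation sending each vertex of $\Ga$ to its successor in the lift of $F$. Then $f$ commutes with $M$, and $f^m(w)=w+t$. Write
$$w\to w'\quad\hbox{if $w$ is adjacent to $f(w')$}.$$

\begin{defi}\label{fork}
{\rm A {\em fork} of $F$ with {\em steps} $z_1,z_2\in M$ consists of three sequences $P,Q_1,Q_2$ of vertices of $\Ga$ such that
\begin{enumerate}[(a)]
\item $P$ is nonempty, and the sequences have $s\le3$ terms altogether, lying in distinct $M$-orbits;
\item for $i=1,2$, the concatenation $P,\,Q_i,\,P+z_i$ is a directed walk for the relation $\to$.
\end{enumerate}
A {\em spine} is a directed subpath of $F$ containing the images of these $s$ vertices. If $w,w'$ belong to the fork and the image of $w'$ comes $j>0$ steps after that of $w$ on the spine, then $f^j(w)=w'+\varphi$ for some $\varphi\in M$. These elements $\varphi$, of which there are at most three, are the {\em offsets}.}
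\end{defi}

Let $z_1,z_2$ generate $M$. The pair $(z_1,z_2)$ is {\em balanced} if $j_1z_1+j_2z_2=0$ for some integers $1\le j_1,j_2\le2\kappa$. It is {\em free} if this equation has no nonzero integer solution with $|j_1|,|j_2|\le\kappa$. Put
$$B(z_1,z_2)=\{\nu\in M\mid j_0\nu=j_1z_1+j_2z_2\ \hbox{for some}\ 1\le j_0\le\kappa\ \hbox{and}\ |j_1|,|j_2|\le24\kappa^2\}.$$
Since $n$ is rough, the size of this set is bounded in terms of $\kappa$.

\begin{theorem}\label{lift}
Let $F$ be a random directed Hamilton cycle of $\Ga/M$ whose voltage is spread. Suppose that all outcomes of $F$ have a common fork and a common spine, that the pair $(z_1,z_2)$ of steps is balanced or free, and that no offset lies in $B(z_1,z_2)$. Then $\Ga$ has a Hamilton cycle. For some outcome of $F$, this cycle contains all lifts of those arcs of $F$ which do not start at the image of a vertex of the fork.
\end{theorem}

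\subsection{Some results on permutations}

We use two standard facts. First, multiplying a permutation by a transposition or a $3$-cycle whose points lie in different cycles joins those cycles into one. Second, a family of $3$-cycles whose supports form a connected hypergraph generates the alternating group on the union of the supports.

\begin{lem}\label{alt}
If the supports of two cycles have exactly one common point, then the group they generate contains the alternating group on the union of the supports.
\end{lem}

\demo Their commutator is a $3$-cycle on the common point and one further point of each cycle. Apply the second fact to its conjugates under the powers of the two cycles. \qed

Fix $F$. A {\em move} on a set $\Omega\subseteq V(\Ga)$ is a permutation $\sigma$ supported in $\Omega$ such that $w\to\sigma(w)$ whenever $\sigma(w)\ne w$. We call $\Omega$ {\em $L$-separated} if the vertices $f^j(w)$, for $w\in\Omega$ and $0\le j<Lm$, are all distinct.

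\begin{lem}\label{layers}
Let $\Omega$ be $L$-separated and let $\pi$ be a product of at most $L$ moves on $\Omega$. If $f\pi$ is a single cycle on $V(\Ga)$, then $\Ga$ has a Hamilton cycle containing $\{w,f(w)\}$ for every $w\notin\Omega+M$.
\end{lem}

\demo Write $\pi=\sigma_{L-1}\cdots\sigma_0$, allowing identity moves. The sets $\Omega+lt$, $0\le l<L$, are disjoint. Define $\sigma(w+lt)=\sigma_l(w)+lt$ on these sets, and let $\sigma$ fix all other vertices. Then $f\sigma$ sends each vertex to a neighbour.

Starting at $w\in\Omega$, the permutation $f\sigma$ reaches $\sigma_0(w)+t$ after $m$ steps, then $\sigma_1\sigma_0(w)+2t$, and finally $\pi(w)+Lt$ after $Lm$ steps. The permutation $f\pi$ reaches the same vertex after $Lm$ steps. For either permutation these trajectories, without their last vertices, partition $\bigcup_{0\le j<Lm}f^j(\Omega)$. Outside this set both permutations agree with $f$. Hence $f\sigma$ is also a single cycle. \qed

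\subsection{Proof of Theorem~\ref{lift}}

Put
$$L_1=9600\cdot13!,\qquad L=\max\{L_1,(36\kappa)!\},\qquad B=B(z_1,z_2),\qquad d=|M:\gen t|,$$
and let $\Theta$ be the set of vertices of the fork. Each prime divisor of $n$ divides $t$ with probability at most $1/C$. So the expectation of $\log d$ is at most $(\log n)/C$, and $d>n^{1/5}$ with probability at most $5/C$.

If $f^j(w)=w'+\nu$ with $w,w'\in\Theta$ and $0<j<Lm$, then either $\nu$ is an offset, or $\nu=lt+\delta$, where $1\le l\le L$ and $\delta$ is zero or plus or minus an offset. The probability that some element of the latter form lies in $B$ is at most $7L|B|/C$. As $C$ is large, we may fix an outcome $F$ for which
\begin{equation}\label{good}
d\le n^{1/5},\qquad f^j(w)\notin w'+B\quad\hbox{for all } w,w'\in\Theta,\ 0<j<Lm.
\end{equation}
The theorem now follows from Lemma~\ref{layers} and the next two lemmas.

\begin{lem}\label{balanced}
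If $(z_1,z_2)$ is balanced, then there are an $L$-separated set $\Omega\subseteq\Theta+M$ and a product $\pi$ of at most $L$ moves on $\Omega$ such that $f\pi$ is a single cycle.
\end{lem}

\demo As $n$ is rough, $jz_1+iz_2=0$ for some coprime $i,j$ between $1$ and $2\kappa$. Choose $\alpha,\beta$ with $\alpha i+\beta j=1$ and $|\alpha|,|\beta|\le2\kappa$, and put $g=\alpha z_1-\beta z_2$. Then $z_1=ig$ and $z_2=-jg$, so $g$ generates $M$. Let $k=i+j$ and
$$\Omega_0=\Theta+\{0,g,\ldots,(3k-3)g\}.$$
We have $|\Omega_0|\le36\kappa$. Since $rg\in B$ for $|r|\le3k$, the set $\Omega_0$ is $L$-separated by \eqref{good}.

The map sending $r$ to $r+i$ for $r<j$, and to $r-j$ for $r\ge j$, is a $k$-cycle on $\{0,\ldots,k-1\}$. It gives a directed cycle $W_0$ for $\to$, in which $P+rg$ is followed by $Q_1+rg$ for $r<j$ and by $Q_2+rg$ for $r\ge j$. For $l=0,1,2$, let $W_l=W_0+l(k-1)g$, and let $\sigma_l$ be the move which rotates $W_l$ by one place. Then $W_0\cap W_2=\emptyset$, while $W_0\cap W_1$ and $W_1\cap W_2$ are translates of $P$.

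Since $W_1$ has at least $2|P|$ vertices, some power of $\sigma_1$ sends the second of these translates to a set meeting the first in exactly one vertex. The corresponding conjugate of $\sigma_2$ has exactly one point in common with $\sigma_0$. By Lemma~\ref{alt}, $\gen{\sigma_0,\sigma_1,\sigma_2}$ contains the alternating group on a set containing $W_0\cup(W_2\setminus W_1)$. Conjugating by powers of $\sigma_1$, we obtain the alternating group on $W_0\cup W_1\cup W_2$. Thus, for a fixed $w\in P$, the $3$-cycle $(w,\ w+g,\ w+2g)$ is a product of at most $(36\kappa)!$ moves on $\Omega_0$.

Let $U=\bigcup_{0\le r<Lm}f^r(\Omega_0)$. There are at most $2L|\Omega_0|^2$ elements $\delta\in M$ for which $U+\delta$ meets $U$. For $0\le l\le(d-3)/2$, choose successively $\nu_l\in2lg+\gen t$ so that the sets $U+\nu_l$ are disjoint. This is possible because the earlier choices lie in distinct cosets of $\gen t$, so that each $\delta$ excludes at most one candidate, and there are $n/d\ge c$ candidates.

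The set $\Omega=\bigcup_l(\Omega_0+\nu_l)$ is $L$-separated. Moves on its parts can be made simultaneously, so
$$\pi=\prod_l\,(w+\nu_l,\ w+\nu_l+g,\ w+\nu_l+2g)$$
is a product of at most $L$ moves on $\Omega$. Number the cycles of $f$ so that the $r$th contains $w+rg$, for $0\le r<d$. The $l$th factor of $\pi$ joins the cycles numbered $2l,2l+1,2l+2$. Hence $f\pi$ is a single cycle. \qed

In the free case the available moves are long cycles, and we have no control over their effect on the cycles of $f$. We shall show that local changes to these moves can correct that effect, whatever it is.

\begin{lem}\label{free}
If $(z_1,z_2)$ is free, then there are an $L_1$-separated set $\Omega\subseteq\Theta+M$ and a product $\pi$ of $L_1$ moves on $\Omega$ such that $f\pi$ is a single cycle.
\end{lem}

\demo Let $E$ be the set of $\nu\in M$ such that $f^r(w)=w'+\nu$ for some $w,w'\in\Theta$ and $0<r<L_1m$. Then $|E|\le9L_1$ and $E\cap B=\emptyset$. Put $\varepsilon=1/(400L_1)$, and let $\|\cdot\|$ denote distance to the nearest integer.

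\medskip\noindent{\bf Claim 1.}\; There are $\xi\in\mz_n$ and integers $i,j\in[\varepsilon n,2\varepsilon n]$ such that
$$\xi z_1\equiv i,\quad \xi z_2\equiv-j\pmod n,\qquad \|\xi\nu/n\|>6\varepsilon\ \ (\nu\in E),\qquad \frac{i+j}{\gcd(i,j)}\ge n^{1/5}.$$

Choose $\xi$ uniformly, and define $i,j\in[0,n)$ by the congruences. For $\nu\in E$, the elements $z_1,z_2,\nu$ satisfy no nontrivial relation with coefficients in $[-\kappa,\kappa]$. Thus the distribution of $(\xi z_1,\xi z_2,\xi\nu)/n$ on $(\mathbb R/\mz)^3$ has vanishing Fourier coefficients at all nonzero frequencies in $[-\kappa,\kappa]^3$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem~1.21]{DT}, the probability of any box differs from its volume by $O(1/\kappa)$. As $\kappa$ is large, all requirements except the last hold with probability at least
$$\varepsilon^2-9L_1\cdot12\varepsilon^3-O(L_1/\kappa)\ge\varepsilon^2/2.$$

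The pair $(j,i)$ determines $\xi$ and lies in the lattice $\Lambda=\{(\alpha,\beta)\mid\alpha z_1+\beta z_2=0\}$, which has index $n$ in $\mz^2$. If only the last requirement fails, then $(j,i)$ lies on one of at most $n^{2/5}$ rays from the origin. The shortest nonzero vector of $\Lambda$ on each ray has maximum norm greater than $\kappa$. On all but at most one ray this norm is at least $\sqrt{n/2}$, because the determinant of two vectors of $\Lambda$ is divisible by $n$. So at most $n/\kappa+\sqrt2\,n^{9/10}<\varepsilon^2n/2$ values of $\xi$ are lost. This proves Claim~1.

\medskip
Put $k=i+j$. Consider the elements $\nu\in M$ for which $\xi\nu$ has a representative $r\in[0,k)$. Send $\nu$ to $\nu+z_1$ if $r<j$, and to $\nu+z_2$ otherwise; call these steps of types $1$ and $2$. This map is a permutation. Let $O$ be its cycle through $0$. Since $1/2\le i/j\le2$, no three consecutive steps have the same type.

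Write $i'=i/\gcd(i,j)$ and $j'=j/\gcd(i,j)$. For each value of $\alpha+\beta$ there is exactly one integer pair with $0\le\alpha i'-\beta j'<i'+j'$. Hence $O$ consists of the elements $\alpha z_1+\beta z_2$ given by these pairs. Extending $(j',i')$ to a basis of $\mz^2$, we obtain
$$O=\gen{\nu_0}+\{0,\nu_1,\ldots,(i'+j'-1)\nu_1\}$$
for some $\nu_0,\nu_1$ which together generate $M$. As $i'+j'\ge d$, the set $O$ meets every coset of $\gen t$. Also $|O|\ge i'+j'\ge n^{1/5}$, since $\xi$ takes $i'+j'$ values on $O$.

Let $W$ be the directed cycle for $\to$ obtained by following $O$ and replacing each $\nu$ by $P+\nu,\,Q_e+\nu$, where $e$ is the type of the step from $\nu$. Then $W$ meets every cycle of $f$. Call $\nu\in O$ a {\em corner} if the next two steps have types $1,2$ in this order. At a corner, $W$ passes from $P+\nu$ to $P+\nu+z_1+z_2$ through the first of the following {\em branches}, but it could equally use the second:
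$$\begin{array}{ll}
(x_1,\ldots,x_s)=(Q_1+\nu,\ P+\nu+z_1,\ Q_2+\nu+z_1),\\[2pt]
(y_1,\ldots,y_s)=(Q_2+\nu,\ P+\nu+z_2,\ Q_1+\nu+z_2).
\end{array}$$
Here $\xi(\nu+z_2)$ has a representative in $[-j,0)$, so $\nu+z_2\notin O$. It follows that the second branches are disjoint from $W$ and from each other.

Select a maximal set of corners at mutual distances at least $4$ along $O$. Consecutive selected corners are at most $11$ steps apart. Let $\Omega$ consist of $W$ and the second branches at the selected corners. Every vertex of $\Omega$ has the form $w+\nu$, with $w\in\Theta$ and $\xi\nu$ represented in $[-j,k)$. Since $j+k\le6\varepsilon n$, Claim~1 shows that $\Omega$ is $L_1$-separated.

Label $\Omega$ by $\mz_K$, where $K=|\Omega|$, by following $W$ and interleaving the two branches at each selected corner:
$$\ldots,\ w_{-2},\ w_{-1},\ y_1,\ x_1,\ y_2,\ x_2,\ \ldots,\ y_s,\ x_s,\ w_1,\ w_2,\ \ldots.$$
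Let $I$ be the set of labels of the vertices $y_1$. Any $40$ consecutive labels include a member of $I$.

A {\em round} consists of two moves. The first rotates $W$. The second rotates a cycle obtained from $W$ by choosing either branch at each selected corner. If the second branch is chosen everywhere, the round acts as $\rho:q\mapsto q+2$ on $\mz_K$. Choosing the first branch at one corner multiplies this permutation on the left by
$$(y_1,\ x_1,\ x_2,\ \ldots,\ x_s,\ w_1,\ y_s,\ \ldots,\ y_2).$$
Indeed, the round then fixes each $y_l$ and advances each of $w_{-2},w_{-1},x_1,\ldots,x_s$ by two places along $W$. If $y_1$ has label $q$, the displayed cycle is the translate $\psi_q$ by $q$ of a fixed cycle $\psi_0$ with support $\{0,\ldots,2s\}$. The choices at different corners are independent, and $\psi_q\rho=\rho\psi_{q-2}$. Therefore $R$ rounds can realize any permutation
\begin{equation}\label{rounds}
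\rho^R\,\Psi_R\cdots\Psi_1,
\end{equation}
where $\Psi_r$ is the product of an arbitrary subset of $\{\psi_q\mid q+2r\in I\}$. We call the members of this set {\em available} in round $r$.

A {\em batch} is a product of even permutations of sets $\{q,q+1,q+2,q+3\}$ whose initial points $q$ have mutual distances at least $20$ in $\mz_K$.

\medskip\noindent{\bf Claim 2.}\; Every batch can be obtained as the product of the $\Psi_r$ over any given $60\cdot13!$ consecutive rounds.

\medskip
Consider one initial point $q$. For $e\in\{0,1\}$, the cycles $\psi_{q-e}$ and $\psi_{q-e+2s}$ have exactly one common point. By Lemma~\ref{alt}, the group they generate contains the alternating group on $\{q,\ldots,q+3\}$. It moves at most $13$ points, so each of its elements is a product of at most $13!$ copies of these two cycles.

Given $r_0$, choose an integer $q'$ representing a member of $I$ with $q+2r_0+6\le q'<q+2r_0+46$, and let $e\equiv q'-q\pmod2$. Then $\psi_{q-e}$ is available in round $(q'-q+e)/2$, and $\psi_{q-e+2s}$ is available $s$ rounds earlier. Thus every period of $30$ rounds offers both cycles for at least one value of $e$. Among $2\cdot13!$ successive periods, one value of $e$ occurs at least $13!$ times. Using at most one cycle in each of these periods gives the required permutation. All cycles used for $q$ are supported in $\{q-1,\ldots,q+12\}$, so the different initial points can be treated simultaneously. This proves Claim~2.

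\medskip
Take $R=80\cdot60\cdot13!=L_1/2$. The cycles of $f$ have odd length and $\rho$ is a square, so $f\rho^R$ is even. As $|V(\Ga)|$ is odd, $f\rho^R$ has an odd number of cycles. Each of them meets $\Omega$, since otherwise it would be a cycle of $f$ missing $W$. Let $\tau_q=(q,\ q+1)$ for $0\le q\le K-2$. We may choose a set $J$ such that the pairs $\{q,q+1\}$, $q\in J$, form a spanning tree on the set of cycles of $f\rho^R$. Then $|J|$ is even. Let $\pi_0$ and $\pi_1$ be the products of the $\tau_q$ over the even and the odd members of $J$, respectively. Then $f\rho^R\pi_0\pi_1$ is a single cycle.

A product of an even number of $\tau_q$, with all indices of the same parity, is a product of distinct commuting permutations of the form $\tau_q\tau_{q+2}$. It is therefore a product of $39$ batches, since $\mz_K$ can be coloured greedily with $39$ colours so that points of the same colour have distance at least $20$. If $\pi_0$ and $\pi_1$ are even, apply this to both. Otherwise both are odd, and we use
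$$\pi_0\pi_1=(\pi_0\tau_0)(\tau_0\tau_1)(\tau_1\pi_1).$$
In either case $\pi_0\pi_1$ is a product of at most $80$ batches. By \eqref{rounds} and Claim~2, $\pi=\rho^R\pi_0\pi_1$ is a product of $L_1$ moves on $\Omega$. \qed

This completes the proof of Theorem~\ref{lift}.

\section{Parallel edges and strips}\label{sec:conf}

We now describe two configurations which contain a suitable fork. Each offers three choices for a part of the Hamilton cycle, and the next lemma tells us which to take.

\begin{lem}\label{three}
Three distinct elements of $M$ whose differences generate $M$ can be numbered $\gamma_0,\gamma_1,\gamma_2$ so that $(\gamma_1-\gamma_0,\gamma_2-\gamma_0)$ is balanced or free.
\end{lem}

\demo If some numbering does not give a free pair, then $\sum\lambda_i\gamma_i=0$ for integers $\lambda_i$, not all zero, with $\sum\lambda_i=0$ and $|\lambda_i|\le2\kappa$. No $\lambda_i$ is zero, since the $\gamma_i$ are distinct and $n$ is rough. Renumber so that $\lambda_1$ and $\lambda_2$ have the same sign. \qed

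\begin{lem}\label{parallel}
Let $F$ be a random directed Hamilton cycle of $\Ga/M$ with spread voltage. Suppose that all outcomes contain an arc $e$ which is one of three parallel arcs whose voltage differences generate $M$. Then $\Ga$ has a Hamilton cycle which, for some outcome, contains all lifts of the arcs of $F$ other than $e$.
\end{lem}

\demo Replace $e$ by the arc which is numbered $0$ in Lemma~\ref{three}. This changes the voltage by a constant. Apply Theorem~\ref{lift}, with $P$ consisting of one lift of the tail of $e$, and with $Q_1,Q_2$ empty. There are no offsets. \qed

A {\em strip} in $\Ga/M$ is a subgraph isomorphic to the grid on $\{(i,j)\mid |i|\le2C,\ |j|\le1\}$ in which the square with lower left corner $(i,j)$, traversed anticlockwise, has voltage $x^iy^ju$. Here $u$ generates $M$, and $x,y$ are units of rough order. A directed cycle {\em follows} the strip if it traverses the middle row from left to right and the other two rows from right to left.

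\begin{lem}\label{strip}
Let $F$ be a random directed Hamilton cycle of $\Ga/M$ with spread voltage. Suppose that all outcomes follow the same strip and visit its rows in the same cyclic order. Then $\Ga$ has a Hamilton cycle containing all lifts of some horizontal edge and of some vertical edge of the strip.
\end{lem}

\demo After reflecting in the middle row if necessary, the cyclic order is bottom, middle, top. Take $j_1<j_2<j_3<j_4$ with consecutive differences at least $2$, and switch at the squares with lower left corners
$$(j_1,0),\quad(j_2,-1),\quad(j_3,0),\quad(j_4,-1).$$
The strip is now covered by three directed paths. One enters on the bottom row and leaves on the middle row. Another enters on the middle row and leaves on the top row. The third, say $Z$, enters on the top row and leaves on the bottom row; its vertical arcs lie, in order, in the columns
$$j_3+1,\quad j_4,\quad j_2+1,\quad j_3,\quad j_1+1,\quad j_2.$$
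The result is therefore a directed Hamilton cycle $F'$. For fixed $j_1,\ldots,j_4$, its voltage differs from that of $F$ by a constant and so is spread.

The grid has three matchings from $\{(1,1),(0,0),(1,-1)\}$ to $\{(0,1),(1,0),(0,-1)\}$. These are the horizontal matching $\mu_0$, and the matchings $\mu_+,\mu_-$ obtained from it by switching at the upper and the lower square. Relative to $\mu_0$, their total voltages are $0,-u,y^{-1}u$, which are distinct by Lemma~\ref{unit}. Let $\mu$ be the matching numbered $0$ in Lemma~\ref{three}. The following table shows how to place its three arcs on $Z$. Between consecutive arcs of $\mu$, the path $Z$ has just one vertical arc, which we call a {\em turn}.
$$\begin{array}{c|c|c|c|c|c}
\mu&\hbox{condition}&\hbox{columns of turns}&P&Q_1&Q_2\\ \hline
\mu_0&j_2\le-2,\ j_3\ge2&j_2+1,\ j_3&(0,0)&(1,1)&(1,-1)\\
\mu_+&j_3=0&j_4,\ j_2+1&(1,1),(0,0)&\emptyset&(1,-1)\\
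\mu_-&j_2=0&j_3,\ j_1+1&(1,-1),(0,0)&\emptyset&(1,1)
\end{array}$$
Each of the other two matchings differs from $\mu$ by one alternating cycle. The last three columns record the tails of the arcs of $\mu$ on these two cycles, namely $P,Q_1$ and $P,Q_2$. Lifting the cycles from a common vertex gives a fork of $F'$ with spine $Z$. Its steps are the voltages of the other two matchings relative to $\mu$, so they form a balanced or free pair.

The offsets are $\varphi_1,\varphi_2$ and $\varphi_1+\varphi_2$, where $\varphi_i$ depends only on the position of the $i$th turn. The two turns can be placed independently in $C$ consecutive columns each. Moving a turn through $l$ columns changes its offset by a unit multiple of $1+x+\cdots+x^{l-1}$, so by Lemma~\ref{unit} each $\varphi_i$ takes $C$ distinct values. Since $C>2|B(z_1,z_2)|$, we can choose first $\varphi_1$ and then $\varphi_2$ so that no offset lies in $B(z_1,z_2)$. Now apply Theorem~\ref{lift}. \qed

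\section{Two reductions}\label{sec:red}

In Sections~\ref{sec:red}--\ref{sec:thin}, $\Ga$ is a connected graph with more than one vertex, and $G\le\Aut(\Ga)$ is a vertex-transitive group of rough order with $G'$ cyclic. Fix a vertex $v$ and put
$$T=G_v,\qquad A=G/G'T,\qquad S=\{s\in G\mid sv\hbox{ is adjacent to }v\}.$$
A bar denotes the image in $A$. The set $S$ is inverse-closed and $G=\gen{T,S}$. For $s\in S$, an {\em $s$-edge} is an edge in the $G$-orbit of $\{v,sv\}$, or the image of such an edge in a quotient.

Every subgroup $M$ of $G'$ is normal in $G$. Hence $G'\cap T=1$, and $M$ is semiregular. Each element of $G$ acts on $M$ by conjugation as multiplication by a unit of rough order. If $M$ is intransitive, then $\Ga_M$ and the group induced on it satisfy our hypotheses, with the same $A$ and $\bar S$.

The first reduction follows the method of Alspach \cite{A2}.

\begin{lem}\label{loop}
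Let $s\in S\cap G'$ and $M=\gen s$. If $\Ga_M$ is hamiltonian or has one vertex, then $\Ga$ is hamiltonian.
\end{lem}

\demo Each $M$-orbit is spanned by a cycle with edges $\{w,w+u\}$, for some generator $u$ of $M$. So we may assume that $\Ga_M$ has a Hamilton cycle, of odd length $r$. Label $V(\Ga)$ by pairs $(i,\nu)$, with $0\le i<r$ and $\nu\in M$, so that $(i,\nu)$ is adjacent to $(i+1,\nu)$ for $i<r-1$, and $(r-1,\nu)$ is adjacent to $(0,\nu+t)$. Let $u_i$ be the generator belonging to the $i$th orbit. Changing the sign of $u_1$ if necessary, we have $\mu=t-u_1-\cdots-u_{r-1}\ne0$.

Start two paths at $(0,0)$ and $(0,u_0)$. In each orbit $i=1,\ldots,r-1$, let each path take steps $u_i$ until it is just before the point at which the other entered, and then move to the next orbit. The two paths cover the orbit, and their positions are interchanged and shifted by $-u_i$. As $r-1$ is even, they return to $(0,\mu)$ and $(0,\mu+u_0)$, respectively. Add the cycle on orbit $0$ without its edges $\{0,u_0\}$ and $\{\mu,\mu+u_0\}$. The result is a Hamilton cycle. \qed

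Now let $a,b\in S$, with $\bar a,\bar b$ nontrivial and $\bar b\ne\bar a^{\pm1}$. A Hamilton cycle is {\em mixed} if it contains at least two $a$-edges and at least two $b$-edges. As in \cite{MMM}, commutators with a vertex stabilizer supply parallel edges.

\begin{lem}\label{stab}
If $T$ moves $av$ or $bv$, then $G'$ has a subgroup $M\ne1$ such that $\Ga$ has a mixed Hamilton cycle whenever $\Ga_M$ has one.
\end{lem}

\demo Suppose that $g\in T$ moves $av$. Put $z=gag^{-1}a^{-1}$ and $M=\gen z$, and let $g$ act on $M$ as multiplication by $\lambda$. Then
$$g^lav=av+(1+\lambda+\cdots+\lambda^{l-1})z.$$
So every $a$-edge of $\Ga/M$ belongs to a family of parallel $a$-edges whose relative voltages are these sums, up to multiplication by a unit. Take a mixed Hamilton cycle in $\Ga/M$. Replacing one $a$-edge by a random parallel $a$-edge makes the voltage spread, by Lemma~\ref{unit}. Apply Lemma~\ref{parallel} to a second $a$-edge. The resulting cycle is mixed. \qed

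When proving by induction that mixed Hamilton cycles exist, we may therefore assume that $T$ fixes $av$ and $bv$. Then $a$ and $b$ normalize $T$. Since $T\cap G'=1$, the group $T$ is central in
$$H=\gen{T,a,b},\qquad\hbox{and we put}\qquad M=H'=\gen{aba^{-1}b^{-1}}.$$
The abelian group $H/MT$ acts regularly on the $H$-orbit of the image of $v$ in $\Ga/M$. We call the $G$-images of this orbit {\em planes}; they partition the vertices of $\Ga/M$. A plane consists of the images of the vertices $ga^ib^jv$ for a fixed $g$. Its $a$-edges, regarded as horizontal, and its $b$-edges, regarded as vertical, form a Cayley graph of $H/MT$. The square with lower left corner $(i,j)$ has voltage $x^iy^ju$, where $u$ generates $M$, and $a,b$ act on $M$ as multiplication by $x,y$.

\section{Two independent directions}\label{sec:thick}

\begin{lem}\label{thick}
If $a,b\in S$, $\bar a\ne1$ and $\bar b\notin\gen{\bar a}$, then $\Ga$ has a mixed Hamilton cycle.
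\end{lem}

\demo By induction on the order and Lemma~\ref{stab}, we may use the planes just described. Call the cycles of $a$-edges in a plane its {\em rows}. Each plane has $\beta$ rows of length $\alpha$, arranged cyclically, and two consecutive rows form a prism with the $b$-edges between them. Both $\alpha$ and $\beta$ are rough and greater than $1$, so they are at least $c$.

\medskip\noindent{\bf Claim.}\; If $G\ne H$, then there is a set $R$ of edges between distinct planes which connects all planes and has an even number of edge ends in each plane. Any two of these ends in the same plane lie in rows at cyclic distance at least $10$.

\medskip
Choose a minimal set $\{s_1,\ldots,s_k\}\subseteq S$ which generates $G$ together with $H$. For each $i$, the $s_i$-edges of $\Ga_M$ form a regular graph and join distinct planes. Repeat the edges of each of these $k$ graphs uniformly so that their valencies become equal, and contract the planes. This gives a vertex-transitive multigraph $\Sigma$, say of valency $D$. Every row carries $D/\beta$ edge ends.

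We show by Mader's argument \cite{Ma} that $\Sigma$ is $D$-edge-connected. Among the nonempty proper vertex sets with fewest outgoing edges, consider those of least size. By submodularity of the cut function, any two are equal or disjoint. So one of them is a block with stabilizer $K$, where $H\le K<G$, and it consists of $|K:H|$ planes. Suppose that $K$ contains exactly $j$ of the $s_i$. Then $j<k$, and minimality gives $|K:H|\ge j+1$. If $s_i\notin K$, every $s_i$-edge meeting the block leaves it. Hence at least $(j+1)(k-j)D/k\ge D$ edges leave the block.

Take the direct sum of two copies of the cycle matroid of $\Sigma$. Join two of its elements if the corresponding edges have ends in the same plane, in rows at distance at most $9$. This graph has maximum valency at most $\Delta=76D/\beta$. By edge-connectivity, the complement of a flat of corank $r$ has at least $rD/2\ge2\Delta r$ elements. Proposition~\ref{AB} gives two edge-disjoint spanning trees of $\Sigma$ whose union satisfies the distance condition. As in \cite{J}, add to the first tree a subgraph of the second having the same vertices of odd valency. This proves the Claim.

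\medskip
Call the ends of the edges of $R$ {\em terminals}. In each plane, pair consecutive terminals in the cyclic order of the rows. The rows from a terminal up to its partner form a {\em band}. Each band has at least $11$ rows, and is followed by at least $9$ rows lying in no band. If $G=H$, let $R$ consist of one $b$-edge, and let all rows form a single band between its two ends.

Cover each band by a path from its lower terminal to its upper terminal as follows. Traverse each row except the last two completely, in either direction, and then move up. The last two rows form an odd prism, in which the path can be completed by Proposition~\ref{CQ}.

In one band we make two special choices. We traverse rows $2,3,4$ to the left, right and left, respectively. We cover rows $5,6,7$ in a different way. Number the columns so that row $5$ is entered at column $1$. Run to the right to column $\alpha\equiv0$, move up two rows, and run to the right to column $\alpha-1$. For $1\le i\le(\alpha-1)/2$, insert the two vertices of row $6$ in columns $2i-1,2i$ into the edge directly above them if $i\le l$, and into the edge directly below them otherwise. Here $l$ is uniform on $\{0,\ldots,C-1\}$.

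These paths, the edges of $R$ and the rows outside the bands form a $2$-factor of $\Ga/M$. The first and last rows of each band contain edges of this factor. Thus, between any two consecutive rows not in a common band, we may choose a square whose horizontal edges belong to the factor, with no edge chosen twice. Since $R$ connects the planes, these squares connect all cycles of the factor. Switching at the squares of a spanning tree gives a Hamilton cycle $F$. These choices can be made independently of $l$, and they do not affect rows $2$ to $7$ of the special band.

If $M=1$, then $F$ is the required cycle. Otherwise direct $F$ upwards through these six rows. It follows a strip in rows $2,3,4$. Moving the $i$th pair from below to above adds $(1+y)x^{2i}u'$ to its voltage, for a fixed generator $u'$ of $M$. The voltage is therefore spread by Lemma~\ref{unit}, and Lemma~\ref{strip} gives a mixed Hamilton cycle of $\Ga$. \qed

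\section{One generating direction}\label{sec:thin}

In this section we assume that $G=\gen aG'$ for some $a\in S$, and that $\bar S$ does not contain the identity. Identify $A$ with $\mz_m$ so that $\bar a=1$; thus $m\ge c$. Let $a$ act on $G'$ as multiplication by $x$. Since $G/[G',a]$ is abelian, $x-1$ is a unit, and so $a$ centralizes no nontrivial element of $G'$. If $T$ fixes $av$, then $T$ centralizes $a$. In that case $\gen aT\cap G'=1$, and $a^m\in G'T$ gives $a^m\in T$.

\begin{lem}\label{oneclass}
If $\bar S=\{\pm1\}$, then $\Ga$ has a Hamilton cycle with at least $c$ $a$-edges.
\end{lem}

\demo We use induction on the order. If $v$ has only one neighbour in $G'av$, then $\Ga$ is a cycle. Suppose that it has exactly two, $av$ and $av+z$. Then $T$ fixes both, as $|T|$ is odd. The multigraph $\Ga/G'$ is a doubled $m$-cycle. Its cycle of $a$-edges has voltage $0$, and its $2$-cycles have voltages $\pm x^iz$. By connectedness $z$ generates $G'$. Replace one $a$-edge by its parallel edge and apply the factor group lemma.

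Otherwise $v$ has distinct neighbours $av$, $av+z_1$, $av+z_2$. Let $M=\gen{z_1,z_2}$. Each $a$-edge of $\Ga/M$ is one of three parallel edges whose voltage differences generate $M$. By induction there is a Hamilton cycle of $\Ga/M$ with at least $c$ $a$-edges. Replace $c-2$ of them, independently and uniformly, by one of the corresponding three edges.

Let $p$ be a prime divisor of $|M|$. In each triple, two voltages differ by some $\delta\not\equiv0\pmod p$. So the Fourier coefficient of this choice at $\xi\in\mz_p$ has modulus at most $\theta(\xi\delta/p)$, where $\theta(y)=(1+2|\cos\pi y|)/3$. By Fourier inversion and H\"older's inequality, the total voltage lies in a given class modulo $p$ with probability at most
$$\frac1p\sum_{\xi\in\mz_p}\theta(\xi/p)^{c-2}\le\frac1p+\int_0^1\theta(y)^{c-2}\,dy\le\frac1C.$$
Apply Lemma~\ref{parallel} to one of the unchanged $a$-edges. Another unchanged $a$-edge contributes $|M|\ge c$ edges to the resulting cycle. \qed

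Suppose next that $b\in S$ has $\bar b=k$ with $2\le k<m/2$, and that $T$ fixes $av$ and $bv$. Write $bv=a^kv+\omega$ with $\omega\in G'$. For the groups $H$ and $M$ of Section~\ref{sec:red}, we have $M=\gen\omega$, $H=M\gen aT$ and $H\cap G'=M$. Also $x^m=1$ on $M$. Label the image of $a^iv+\nu$ in $\Ga/M$ by $(i,\nu)\in\mz_m\times G'/M$. Then $\nu$ specifies a plane, and we call $i$ the {\em position} in that plane. Voltages within a plane can be computed by assigning
\begin{equation}\label{volt}
0\ \hbox{ to the arc }(i,i+1),\qquad x^i\omega\ \hbox{ to the arc }(i,i+k).
\end{equation}
Shifting the numbering of positions in a plane only replaces $\omega$ by another generator of $M$.

A {\em tour} is a Hamilton cycle of $\Ga/M$ which covers each plane by a single path, called a {\em passage}. A passage may be replaced by any Hamilton path of its plane with the same ends.

\begin{lem}\label{tour}
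In this situation, suppose that $G\ne H$. Then
\begin{enumerate}[\rm(a)]
\item for some $e\in\bar S$ with $0<e<m/2$, there is a directed tour in which at least $c-2$ passages run from position $e$ to position $0$;
\item there is a tour with a passage whose ends have consecutive positions.
\end{enumerate}
\end{lem}

\demo Say that $(i,j,\gamma)$ is a {\em type} if $(i,\nu)$ is adjacent to $(j,\nu+\gamma)$ for all $\nu$. Then $j-i\in\bar S$, and both $(j,i,-\gamma)$ and $(i+1,j+1,x\gamma)$ are types. By connectedness, the third entries of the types generate $G'/M$. In particular there is a type $(0,e,\gamma)$ with $\gamma\ne0$ and $0<e<m/2$. Its edges link the planes in each coset of $\gen\gamma$ into a ring of length at least $c$. By Proposition~\ref{CQ}, to obtain a tour it suffices to link all planes into one ring whose two edge ends in each plane are distinct.

The types with $i,j\notin\{0,e\}$ still have third entries generating $G'/M$, since shifting a type multiplies its third entry by a unit. Proposition~\ref{CQ} thus allows us to order the cosets of $\gen\gamma$ so that consecutive cosets are joined by such a type, say $(i,j,\delta)$. For each consecutive pair, delete the links from $\nu$ to $\nu+\gamma$ and from $\nu+\delta$ to $\nu+\delta+\gamma$, and insert the edges of type $(i,j,\delta)$ starting in the planes $\nu$ and $\nu+\gamma$. Choose $\nu$ so that none of the four planes has been altered before. This joins all rings into one and keeps the ends in each plane distinct. At most two planes of the first ring are altered, which proves (a).

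If $e=1$, this also proves (b). Otherwise, alter the first ring before joining it to the others. Put $\delta=x\gamma$. Since $x\pm1$ are units, the planes $0,\gamma,\delta,\delta+\gamma$ are distinct. Replace the links from $0$ to $\gamma$ and from $\delta$ to $\delta+\gamma$ by the edges of type $(1,e+1,\delta)$ starting in the planes $0$ and $\gamma$. This reverses a segment of the ring. The ends in the four planes now have positions $\{e,1\}$, $\{0,1\}$, $\{e,e+1\}$ and $\{0,e+1\}$, and (b) follows. \qed

\begin{lem}\label{thin}
Let $b\in S$ and $\bar b=k$. Then $\Ga$ has a mixed Hamilton cycle in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $k\ge5C$ and $m-2k\ge5C$;
\item $k=2$ and $\bar S=\{\pm1,\pm2\}$.
\end{enumerate}
\end{lem}

\demo By induction and Lemma~\ref{stab}, we may assume that $T$ fixes $av$ and $bv$. For $0\le l<C$, each plane has the mixed Hamilton cycle
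$$F_l=(0,1,\ldots,l,\ \ l+k,l+k-1,\ldots,l+1,\ \ l+k+1,\ldots,m-1),$$
whose voltage is $x^l(1+x)\omega$ by \eqref{volt}. This generates $M$, so the factor group lemma applies if $G=H$. Assume that $G\ne H$.

\medskip
(a) Take the tour in Lemma~\ref{tour}(b), and number the special plane so that the ends of its passage are $k+5C$ and $k+5C+1$. Replace this passage by $F_l$ without the edge between these ends, where $l$ is uniform on $\{0,\ldots,C-1\}$. If $M=1$, we are done. Otherwise the voltage of the tour is spread, by Lemma~\ref{unit} and because $x-1$ is a unit. The intervals
$$[m-k+C,\ m-k+5C],\qquad[C,\ 5C],\qquad[k+C,\ k+5C]$$
are disjoint and form the rows of a strip, with $y=x^k$. For every $l$, the middle interval is traversed in the direction opposite to the other two, and the cyclic order of the three is the same. Lemma~\ref{strip} applies to the suitably directed tour.

\medskip
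(b) Take the tour in Lemma~\ref{tour}(a), so that $e\in\{1,2\}$. We may suppose that $c-2$ passages are equal to $(1,2,3,\ldots,m)$ if $e=1$, and to $(2,1,3,4,\ldots,m)$ if $e=2$. For $3\le i\le m-3$, a {\em change at $i$} in such a passage replaces $(i,i+1,i+2,i+3)$ by $(i,i+2,i+1,i+3)$. It adds $x^i(1+x)\omega$ to the voltage. Changes at indices differing by at least $3$ can be made in the same passage. If $M=1$, one change gives a mixed cycle. So let $M=\mz_n$ with $n>1$.

Suppose first that $\Phi(x)=0$ in $\mz_n$ for some nonzero $\Phi\in\mz[X]$ of degree at most $3$ with coefficients of absolute value at most $100\kappa^2$. As $x-1$ is a unit, we may divide out all factors $X-1$. The sum $h$ of the absolute values of the coefficients remains bounded in terms of $\kappa$. Since $m$ is rough, $\Phi$ is now coprime to $X^m-1$ over $\mathbb Q$. Any integer $r$ is therefore congruent to $\Phi\Psi$ modulo $X^m-1$, for some $\Psi\in\mathbb Q[X]$ of degree less than $m$. Round the coefficients of $\Psi$ to obtain $\Psi_0\in\mz[X]$. Reducing $r-\Phi\Psi_0$ modulo $X^m-1$ and evaluating at $x$, we find that $r=\sum_{i=0}^{m-1}r_ix^i$ in $\mz_n$, with integers $|r_i|\le h$. Hence
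$$U=\Bigl\{\sum_{i=3}^{m-3}r_ix^i\ \Bigm|\ |r_i|\le h\Bigr\}$$
has at least $n/(2h+1)^5$ elements. It is symmetric and contains $0$ and a generator of $\mz_n$. In the Cayley graph it defines, every third vertex of a shortest path gives a family of disjoint closed neighbourhoods. So this graph has diameter at most $h'=3(2h+1)^5$. After a translation, every element of $\mz_n$ thus has the form $\sum_{i=3}^{m-3}r_ix^i$ with $0\le r_i\le2hh'$. We can make $r_i$ changes at each $i$ by using $6hh'\le c-2$ passages. So the tour can be given any voltage, and the factor group lemma applies. One preliminary change in a further passage ensures that the cycle is mixed.

Suppose now that there is no such $\Phi$. Replace one of the $c-2$ passages by the cycle $(0,2,4,\ldots,m-1,m-2,m-4,\ldots,1)$ without its edge $\{0,e\}$. Shift the numbering of this plane and direct the tour so that it contains the path $(0,2,4,3,1,-1)$. Identify $M$ with $\mz_n$ so that $\omega=1$, and write $[i,\nu]$ for the vertices of $\Ga$ above this plane, in the coordinates given by \eqref{volt}. Put
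$$w_0=[0,0],\qquad w_1=[3,x],\qquad w_2=[1,x^{-1}].$$
Then $f(w_1)=[1,0]$, $f(w_2)=[-1,0]$ and $f(w_0+\nu)=[2,\nu+1]$. Hence
$$w_0\to w_1\to w_0+(x-1),\qquad w_0\to w_2\to w_0+(x^{-1}-1).$$
This is a fork with steps $z_1=x-1$ and $z_2=x^{-1}-1$. With the above path as spine, its offsets are
$$1-x+x^2,\qquad-x^{-1},\qquad1-x+x^2-x^{-1}.$$
Regarded as Laurent polynomials, $z_1,z_2$ and any one offset are linearly independent over $\mathbb Q$. By our assumption on $x$, the pair $(z_1,z_2)$ is therefore free, and no offset lies in $B(z_1,z_2)$. In another passage make changes at $3,6,\ldots,3l$, with $l$ uniform on $\{0,\ldots,C-1\}$. The voltage becomes spread, and Theorem~\ref{lift} gives a Hamilton cycle of $\Ga$. It contains all lifts of the arcs $(2,4)$ and $(4,3)$, so it is mixed. \qed

\section{Proof of Theorems~\ref{main}--\ref{density}}\label{sec:proof}

\noindent{\bf Proof of Theorem~\ref{main}.}\; We use induction on the order of $\Ga$. Let $G$ be minimal among the vertex-transitive subgroups of $\Aut(\Ga)$ with cyclic derived subgroup. Since $G$ is solvable, it has a Hall subgroup for the set of primes at least $c$. This subgroup has index coprime to $|V(\Ga)|$ and so is transitive. Thus $|G|$ is rough, and we may use the notation of Section~\ref{sec:red}.

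If $\bar S$ contains the identity, then $S\cap G'\ne\emptyset$, and the result follows from Lemma~\ref{loop} and induction. So assume that it does not. If some element of $\bar S$ fails to generate $A$, then Lemma~\ref{thick} applies. We may therefore assume that every element of $\bar S$ generates $A\cong\mz_m$. For each $a\in S$ the group $\gen aG'$ is then transitive, so it equals $G$, and Section~\ref{sec:thin} applies with any choice of $a$.

Suppose that some ratio $k=\bar b/\bar a\in\mz_m^*$, with $a,b\in S$, lies outside $\{\pm1,\pm2,\pm2^{-1}\}$. If Lemma~\ref{thin}(a) applies to neither $(a,b)$ nor $(a,b^{-1})$, then $2k\equiv q\pmod m$ for an integer $q$ with $|q|<10C$. If it also applies to neither $(b,a)$ nor $(b,a^{-1})$, then $2k^{-1}\equiv q'\pmod m$ with $|q'|<10C$. In that case $qq'\equiv4\pmod m$, and $m\ge c$ forces $qq'=4$. This contradicts the choice of $k$. Hence $\Ga$ is hamiltonian.

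Finally, suppose that all ratios lie in $\{\pm1,\pm2,\pm2^{-1}\}$. Since $4$ is not in this set, a suitable choice of $a$ gives $\bar S=\{\pm1\}$ or $\bar S=\{\pm1,\pm2\}$. These cases are covered by Lemmas~\ref{oneclass} and \ref{thin}(b). \qed

\noindent{\bf Proof of Theorems~\ref{meta} and \ref{density}.}\; The derived subgroup of a metacyclic group is cyclic, so Theorem~\ref{meta} follows from Theorem~\ref{main}. By H\"older's theorem every group of square-free order is metacyclic, so its Cayley graphs are weak metacirculants. The rough square-free integers have density
$$\prod_{p<c}\Bigl(1-\frac1p\Bigr)\prod_{p\ge c}\Bigl(1-\frac1{p^2}\Bigr)>0,$$
where $p$ runs over primes. This proves Theorem~\ref{density}. \qed

\end{document}
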